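\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

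\title{\bf Classification and stable rationality of some exceptional groups split by a quadratic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an arbitrary field of characteristic zero, we study the groups of
type $E_8$ that have trivial Rost invariant and split over a quadratic
extension. We prove that Semenov's invariant puts them in one-to-one
correspondence with the $5$-fold Pfister forms. This holds over the
ground field itself, with no extension of odd degree. We then show that
all these groups are stably rational varieties, and we obtain the same
conclusion for related groups of types $E_7$ and ${}^2E_6$.
\end{abstract}

\section{Introduction and main results}\label{sec-1}

Two old problems about semisimple algebraic groups are to classify them
by cohomological invariants and to decide which of them are stably
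rational varieties. For classical groups one can use quadratic forms and
algebras with involution, cf.\ \cite{KMRT,Me}. Much less is known for
anisotropic groups of type $E_8$, cf.\ \cite{Ga2}. We solve both problems
for the groups of type $E_8$ that have trivial Rost invariant and split
over a quadratic extension. The proofs occupy Section~\ref{sec-2}.

All fields have characteristic zero, and $k$ denotes the ground field. A
variety $X$ is \emph{stably rational} if $X\times\A^n$ is birational over
$k$ to an affine space for some $n$. A \emph{symbol} in $H^n(k,\Z/2)$ is a
class of the form $(x_1)\cup\dots\cup(x_n)$ with $x_i\in k^\times$. By the
Milnor conjecture, assigning this class to
$\langle1,-x_1\rangle\otimes\dots\otimes\langle1,-x_n\rangle$ identifies
the isometry classes of $n$-fold Pfister forms with the symbols, cf.\
\cite{EKM,Vo}.

A group $G$ of type $E_8$ over $k$ has a Rost invariant
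$r(G)\in H^3(k,\Q/\Z(2))$, cf.\ \cite{GMS}. When $r(G)=0$, Semenov
\cite[Theorem~8.7]{Se} defines a further invariant
\begin{equation*}
u(G)\in H^5(k,\Z/2).
\end{equation*}
It is compatible with field extensions, and it vanishes if and only if
$G$ splits over an extension of odd degree. We are concerned with the
following questions about the groups with $r(G)=0$.

\begin{question}\label{q-a}
Is $u(G)$ a symbol, and does it determine $G$?
\end{question}

\begin{question}\label{q-b}
Is $G$ stably rational?
\end{question}

The closest earlier work on Question~\ref{q-a} is that of Garibaldi
\cite{Ga1}, who studies these groups through their subgroups of type
$D_8$, and of Garibaldi and Semenov \cite{GS}, who compute $u$ for groups
given by the Tits construction. Their computation shows that every symbol
is a value of $u$. Our first result gives the converse and the uniqueness
for groups split by a quadratic extension.

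\begin{theorem}\label{th-1-1}
The map $G\mapsto u(G)$ is a bijection from the set of isomorphism classes
of groups of type $E_8$ over $k$ that have trivial Rost invariant and split
over an extension of degree at most $2$, onto the set of symbols in
$H^5(k,\Z/2)$.
\end{theorem}

The splitting hypothesis can be checked in the following way.

\begin{corollary}\label{cor-1-2}
Let $G$ be a group of type $E_8$ over $k$ with $r(G)=0$. If $u(G)$ is a
symbol and $G$ splits over a tower of quadratic extensions, then $G$ splits
over an extension of degree at most $2$.
\end{corollary}

Question~\ref{q-b} belongs to the rationality problem for group varieties
studied by Chernousov and Platonov \cite{CP}. The types $E_6$, $E_7$ and
$E_8$ are excluded from Chernousov's theorem that anisotropic semisimple
groups over $\R$ are stably rational (see the account in \cite{Th}). We
treat these three types together, over any field.

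One more definition is needed. Let $H$ be a simply connected group of
outer type $E_6$ that splits over a quadratic extension. Then $H$ is the
twist of the quasi-split simply connected group $H_q$ by a class in
$H^1(k,H_q)$. The $2$-primary part of the Rost invariant of this class
depends only on $H$, cf.\ \cite{GP}, and we denote it by $r(H)$.

\begin{theorem}\label{th-1-3}
Let $H$ be a simply connected group over $k$ that splits over a quadratic
extension. Then $H$ is stably rational in each of the following cases:
\begin{itemize}
\item[\rm(a)] $H$ is of type $E_8$ and $r(H)=0$.
\item[\rm(b)] $H$ is of type $E_7$ and splits over the function field of
the Severi--Brauer variety of its Tits algebra.
\item[\rm(c)] $H$ is of outer type $E_6$ and $r(H)$ is a symbol in
$H^3(k,\Z/2)$.
\end{itemize}
\end{theorem}

In particular, these groups are $R$-trivial and satisfy weak
approximation.

\begin{example}\label{ex-1-4}
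Let $K\subseteq Q\subseteq O$ be a quadratic field extension, a quaternion
algebra and an octonion algebra over $k$. Let $J$ be a reduced Albert
algebra with coordinate algebra $O$. The Tits construction, applied to
$(O,J)$, $(Q,J)$ and $(K,J)$, produces groups as in (a), (b) and (c),
respectively, cf.\ \cite{GP,GS}. They include the compact forms over $\R$.
They also include anisotropic groups of type $E_8$ over fields with no
ordering, such as $\mathbb{C}(x_1,\dots,x_5)$, cf.\ \cite{GS}.
\end{example}

The universal case of (a) has a geometric interpretation. The split group
$G_0$ of type $E_8$ contains a nontoral subgroup $A\cong(\Z/2)^5$, whose
generators are given in Section~\ref{sec-2}.

\begin{corollary}\label{cor-1-5}
The conjugation action of $A$ on $G_0$ is stably linearizable. That is,
$G_0\times W$ is $A$-equivariantly birational to $W'$ for some linear
representations $W$ and $W'$ of $A$.
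\end{corollary}

\begin{remark}
We do not decide whether the groups in Theorem~\ref{th-1-3} are rational.
Nor do we answer Questions~\ref{q-a} and~\ref{q-b} for groups that are not
split by any quadratic extension.
\end{remark}

The proofs use three ideas from earlier work. Groups split by a quadratic
extension are described by structure constants, as in \cite{CP}. We
construct bases of Pfister shape for a skew-hermitian form, in the spirit
of Becher's decomposition theorem for algebras of index $2$ \cite{Be}.
Finally, we compare two torsors having the same splitting fields, a device
used by Merkurjev for classical groups, cf.\ \cite{Me}. The main new step
is Proposition~\ref{prop-2-9}. It says that the ways of reducing the eight
structure constants to five form a rational variety.

\section{Proofs}\label{sec-2}

For a quaternion algebra $Q$ over a field $F$, let $F(Q)$ be the function
field of its conic. Skew-hermitian forms over $Q$ refer to the canonical
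involution. We will use the following theorem.

\begin{theorem}[\cite{PSS}]\label{th-2-1}
An anisotropic skew-hermitian form over a quaternion division algebra $Q$
remains anisotropic over $F(Q)$.
\end{theorem}

We also use these standard properties of the Rost invariant, cf.\
\cite{GMS}, \cite[\S31.B]{KMRT} and \cite[Lemme~7]{Gi}.
\begin{itemize}
\item It is additive under twisting.
\item In a simply laced group, it restricts to the Rost invariant of the
simply connected cover of any simple subgroup generated by root subgroups.
\item For $\SL_1(Q)$, it sends $e\in F^\times/\Nrd Q^\times$ to
$[Q]\cup(e)$. This class is zero if and only if $e$ is a reduced norm.
\item For split $\Spin_{16}$, it is the Arason invariant $e_3$ of the
associated quadratic form.
\end{itemize}
We regard $H^3(F,\Z/2)$ as the $2$-torsion subgroup of $H^3(F,\Q/\Z(2))$.

The next two lemmas are variants of results of Elman and Lam, cf.\
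\cite[Chapter~X]{La}. The notation $\varphi\subseteq\psi$ means that
$\varphi$ is isometric to a subform of $\psi$.

\begin{lemma}\label{lem-2-2}
If $\rho$ and $\pi$ are Pfister forms and
$\rho\perp\langle c\rangle\subseteq\pi$, then
$\rho\otimes\langle1,c\rangle\subseteq\pi$.
\end{lemma}

\begin{proof}
The form $\rho\perp\langle c\rangle$ is a neighbor of
$\tau=\rho\otimes\langle1,c\rangle$. If $\pi$ is anisotropic, then so is
$\tau$. Moreover, $\pi$ is hyperbolic over the function field of $\tau$,
and the subform theorem applies. If $\pi$ is hyperbolic, the assertion is
clear unless $\dim\tau=\dim\pi$. In that case
$\rho\perp\langle c\rangle$ is isotropic, so $\tau$ is hyperbolic.
\end{proof}

\begin{lemma}\label{lem-2-3}
Let $\rho$ be a Pfister form, and suppose that
$\rho\otimes\bigotimes_{i=1}^n\langle1,a_i\rangle\cong
\rho\otimes\bigotimes_{i=1}^n\langle1,a'_i\rangle$. Then $(a_i)$ can be
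transformed into $(a'_i)$ by moves of the following kind: multiply one
entry $a_i$ by a nonzero value of
$\rho\otimes\bigotimes_{l\ne i}\langle1,a_l\rangle$.
\end{lemma}

\begin{proof}
The moves preserve the isometry class of the form. They allow us to
multiply an entry by a square or by another entry, and hence to permute
the entries. Write the form as $\rho\perp\varphi_n$.

We claim that any nonzero value $x$ of $\varphi_n$ can be made the first
entry. Write $x=y+a_nz$, where $y$ is a value of $\varphi_{n-1}$ and $z$ is
a value of $\rho\perp\varphi_{n-1}$. If $z=0$, use induction on $n$.
Otherwise replace $a_n$ by $a_nz$, so that $x=y+a_n$. If $y=0$, permute the
entries. If $y\ne0$, we may assume by induction that $a_1=y$, and we make
the moves
\begin{equation*}
(y,a_n)\longrightarrow(y,ya_n)\longrightarrow(y+a_n,ya_n).
\end{equation*}
This proves the claim.

By Witt cancellation, the claim applies to $x=a'_1$. We finish by induction
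on $n$, with $\rho\otimes\langle1,a'_1\rangle$ in place of $\rho$.
\end{proof}

We now fix notation for the root system. Let $\eps_0,\dots,\eps_7$ be an
orthonormal basis of $\R^8$. The lattice $\Gamma$ of type $E_8$ is generated
by the vectors $\eps_p\pm\eps_q$ and the root
$\alpha=\frac12(\eps_0+\dots+\eps_7)$. Put
\begin{align*}
\beta_1&=\eps_1-\eps_0,&
\mu_1&=\eps_0-\eps_1-\eps_2+\eps_3,&
\lambda_1&=\eps_1+\eps_3+\eps_5+\eps_7,\\
\beta_2&=\eps_2-\eps_0,&
\mu_2&=\eps_0-\eps_1-\eps_4+\eps_5,&
\lambda_2&=\eps_2+\eps_3+\eps_6+\eps_7,\\
\beta_3&=\eps_4-\eps_0,&
\mu_3&=\eps_0-\eps_2-\eps_4+\eps_6,&
\lambda_3&=\eps_4+\eps_5+\eps_6+\eps_7,
\end{align*}
and $\lambda_4=2\eps_7$. The vectors $\beta_i$, $\mu_i$ and $2\eps_0$
generate $\Gamma\cap\eps_7^\perp$. Therefore
\begin{equation}\label{eq-basis}
\beta_1,\ \beta_2,\ \beta_3,\ \mu_1,\ \mu_2,\ \mu_3,\ 2\eps_0,\ \alpha
\quad\textrm{is a basis of }\Gamma.
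\end{equation}

Let $G_0=\operatorname{Aut}(\mathfrak g_0)$ be the split group of type
$E_8$, with maximal torus $T_0=\Hom(\Gamma,\Gm)$. For $\lambda\in\Gamma$ and
a nonzero scalar $x$, we denote by $x^\lambda\in T_0$ the element
$\chi\mapsto x^{(\lambda,\chi)}$. Fix a Chevalley basis of $\mathfrak g_0$,
and let $\omega\in G_0(\Q)$ be the Chevalley involution
$X_\beta\mapsto-X_{-\beta}$. It inverts $T_0$. The group $A$ of
Corollary~\ref{cor-1-5} is generated by $\omega$ and the four elements
$(-1)^{\lambda_i}$.

Fix $m\in\{0,1,2\}$. The roots orthogonal to $\beta_1,\dots,\beta_m$ define
a simply connected subgroup $H_0\subseteq G_0$ of type $E_{8-m}$. Its
maximal torus is
\begin{equation*}
T=\{t\in T_0\mid t(\beta_i)=1\textrm{ for }i\le m\}.
\end{equation*}
Let $L\subseteq H_0$ be the centralizer of the cocharacter
$2(\eps_0+\dots+\eps_m)$. It is a Levi factor of a parabolic subgroup $P$
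of $H_0$. Its roots are $\pm\eps_p\pm\eps_q$ with $m<p<q$, so its derived
group is $\Spin_{14-2m}$.

Let $F$ be a field and let $K=F(\delta)$, $\delta^2=d$, be a quadratic
extension with conjugation $\iota\colon z\mapsto\bar z$. We write $\Res$ for
Weil restriction from $K$ to $F$. We keep this notation when $F$ is
replaced by the function field of a geometrically irreducible variety.

For $t\in T_0(F)$, the semilinear involution
\begin{equation*}
\sigma_t=\omega t\otimes\iota
\end{equation*}
of $\mathfrak g_0\otimes K$ defines $F$-forms $G_t$, $H_t$, $L_t$ of $G_0$,
$H_0$, $L$. Write $t\sim t'$ if $g^{-1}\sigma_tg=\sigma_{t'}$ for some
$g\in H_0(K)$. This implies that $G_t\cong G_{t'}$ and $H_t\cong H_{t'}$.
For $t'\in tT(F)$, it means that the cocycle
$\iota\mapsto\sigma_{t'}\sigma_t^{-1}$ is trivial in $H^1(F,H_t)$. Note that
\begin{equation}\label{eq-norm}
z^{-1}\sigma_tz=\sigma_{tz\bar z}\qquad\textrm{for }z\in T_0(K).
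\end{equation}

For $N=H_0$ or $N=L$, consider the $F$-variety
\begin{equation*}
Z(N,t)=\{g\in\Res N\mid g^{-1}\sigma_tg=\sigma_{t'}
\textrm{ for some }t'\in tT\}.
\end{equation*}
The map $g\mapsto t'$ makes it a torsor over $tT$ under $H_t$ or $L_t$,
respectively; its geometric fibers are nonempty by \eqref{eq-norm}. Fix a
Borel subgroup $B\supseteq T$ of $N$, contained in $P$. Let $\FC(N,t)$ be
the dense open subset of $\Res(N/B)$ that consists of the Borel subgroups
opposite to their $\sigma_t$-conjugates.

\begin{lemma}\label{lem-2-4}
{\rm(i)} The map $Z(N,t)\to\FC(N,t)$, $g\mapsto gBg^{-1}$, is a torsor under
$\Res T$. It is surjective on $F$-points.

{\rm(ii)} Every simply connected $F$-group of type $E_8$, $E_7$ or
${}^2E_6$ that splits over $K$ is isomorphic to some $H_t$, with $m=0$, $1$
or $2$, respectively. The group $H_t$ depends only on the values of $t$ on
the roots of $H_0$, taken modulo squares.
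\end{lemma}

\begin{proof}
(i) Let $B'$ be opposite to $\sigma_t(B')$, and let $B^-\supseteq T$ be
opposite to $B$. Choose $g\in N(K)$ carrying $(B,B^-)$ to
$(B',\sigma_t(B'))$. Both $\sigma_t$ and $g^{-1}\sigma_tg$ interchange $B$
and $B^-$, and they differ by an element of $N(K)$. Hence
$g^{-1}\sigma_tg=\omega t'\otimes\iota$ with $t'\in tT(K)$. Since this is an
involution, we have $\bar t'=t'$. The element $g$ is unique up to right
multiplication by $T(K)$. The same argument applies to geometric points.

(ii) The Weil restriction of a split flag variety is rational. So there is
a Borel subgroup over $K$ that is opposite to its conjugate. Their
intersection is a maximal torus, and for the listed types $\iota$ acts on
its roots by $-1$. As in (i), the group is therefore given by
$\omega t\otimes\iota$, where $t$ is a homomorphism from the root lattice of
$H_0$ to $F^\times$. This lattice is a direct summand of $\Gamma$, so $t$
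extends to $\Gamma$. The last assertion follows from \eqref{eq-norm}.
\end{proof}

Each nonzero $\lambda\in\Gamma$ defines a homomorphism from the norm one
torus $U$ of $K/F$ to $G_t$. The cocycle
$\sigma_{te^\lambda}\sigma_t^{-1}$ represents the image of the class of $e$
in $H^1(F,U)=F^\times/N_{K/F}(K^\times)$. The inclusion
$\{\pm1\}\subseteq U$ induces on $H^1$ the natural surjection from
$F^\times/F^{\times2}$. Consequently,
\begin{equation}\label{eq-two}
[\sigma_{te^\lambda}\sigma_t^{-1}]\textrm{ is the image of }
(e)\in H^1(F,\{\pm1\})\textrm{ under }-1\mapsto(-1)^\lambda.
\end{equation}
This holds in $H^1(F,H_t)$ if $\lambda$ is orthogonal to
$\beta_1,\dots,\beta_m$.

\begin{lemma}\label{lem-2-5}
Let $\beta$ be a root, let $Q_\beta$ be the quaternion algebra
$(d,-t(\beta))$, and let $e\in F^\times$. Then
\begin{equation*}
r(G_{te^\beta})=r(G_t)+[Q_\beta]\cup(e).
\end{equation*}
If $\beta$ is a root of $H_0$ and $e\in\Nrd Q_\beta^\times$, then
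$te^\beta\sim t$.
\end{lemma}

\begin{proof}
On the subgroup $\SL_2$ with roots $\pm\beta$, the automorphism $\omega t$
is conjugation by
$\left(\begin{smallmatrix}0&1\\-t(\beta)&0\end{smallmatrix}\right)$. The
corresponding subgroup of $G_t$ is thus $\SL_1(Q_\beta)$. The cocycle
$\sigma_{te^\beta}\sigma_t^{-1}$ takes values in this subgroup and
represents the class of $e$ in $F^\times/\Nrd Q_\beta^\times$. Both
assertions follow.
\end{proof}

Next we describe the centralizer $M$ of $(-1)^{\lambda_4}$ in $G_0$. It is a
half-spin group of type $D_8$ with roots $\pm\eps_p\pm\eps_q$, and it
contains $\omega$, $T_0$ and $L$. Let $V$ be a $K$-vector space with basis
$v_p,v_p^*$ for $0\le p\le7$. Let $b$ be the symmetric bilinear form for
which the $(v_p,v_p^*)$ are mutually orthogonal hyperbolic pairs. Identify
the Lie algebra of $M$ with $\mathfrak{so}(V,b)$ by matching Chevalley
generators. Then $M$ acts projectively on $V$, and $\omega$ interchanges
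$v_p$ and $v_p^*$.

Put
\begin{equation*}
c_p=t(\eps_p-\eps_0)\quad\textrm{and}\quad\gamma=t(2\eps_0).
\end{equation*}
On $\mathfrak{so}(V,b)$, the involution $\sigma_t$ is conjugation by the
semilinear map $\jj=\jj_t$ given by
\begin{equation*}
\jj v_p=c_pv_p^*,\qquad \jj v_p^*=\gamma^{-1}c_p^{-1}v_p.
\end{equation*}
We have $\jj^2=\gamma^{-1}$. So $V$ is a left module, with basis
$v_0,\dots,v_7$, over the quaternion algebra
$Q=K\oplus K\jj\cong(d,\gamma)$. Let $h$ be the skew-hermitian form
$\langle\delta c_0,\dots,\delta c_7\rangle$ in this basis. A direct
calculation gives
\begin{equation}\label{eq-h}
h(x,y)=\delta\bigl(s(x,y)-b(x,y)\jj\bigr),
\qquad\textrm{where } s(x,y)=b(x,\jj y).
\end{equation}
Here $s$ is a hermitian form over $K$.

Suppose that $Q$ is split, say $\gamma=z\bar z$. Then $z\jj$ is an
involution, and $(2z)^{-1}b$ restricts to a quadratic form over $F$ on its
fixed space. This is the Morita equivalence for skew-hermitian forms over
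$Q$. It takes $\langle\delta c\rangle$ to $\langle c,-dc\rangle$, and hence
it takes $h$ to
\begin{equation*}
q_t=\langle1,-d\rangle\otimes\langle c_0,\dots,c_7\rangle.
\end{equation*}

\begin{lemma}\label{lem-2-6}
Assume that $Q$ is split. Then $r(G_t)=0$ if and only if $q_t$ is a Pfister
form.
\end{lemma}

\begin{proof}
The cocycle $\iota\mapsto\omega t$ takes values in $M$. The kernel of
$\Spin_{16}\to M$ acts on $V$ as $\{\pm1\}$, so the obstruction to lifting
this cocycle to $\Spin_{16}$ is $[Q]=0$. The quadratic form of a lift
belongs to $I^3F$ and is similar to $q_t$. Hence $r(G_t)=e_3(q_t)$; this
observation also appears in \cite{Ga1,GS}.

The kernel of $e_3$ is $I^4F$. A form of dimension $16$ lies in $I^4F$ if
and only if it is similar to a Pfister form, cf.\ \cite[X.5.6]{La}. Since
$q_t$ represents $c_0=1$, the lemma follows.
\end{proof}

For $a=(a_1,\dots,a_4)\in(F^\times)^4$ and $e\in F^\times$, define
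\begin{equation*}
t_a=a_1^{\lambda_1}a_2^{\lambda_2}a_3^{\lambda_3}a_4^{\lambda_4},\qquad
t_{a,e}=t_ae^\alpha,\qquad
\pi_a=\langle1,-d\rangle\otimes\bigotimes_{i=1}^4\langle1,a_i\rangle.
\end{equation*}
The values of $t_{a,e}$ on the basis \eqref{eq-basis} are
\begin{equation*}
a_1,\ a_2,\ a_3,\ 1,\ 1,\ 1,\ e,\ (a_1a_2a_3e)^2a_4.
\end{equation*}
Thus $(a,e)\mapsto t_{a,e}$ is an isomorphism of $\Gm^5$ onto
\begin{equation*}
S=\{t\in T_0\mid t(\mu_1)=t(\mu_2)=t(\mu_3)=1\}.
\end{equation*}
For $t=t_a$ we have $\gamma=1$ and
$q_t\cong\langle1,-d\rangle\otimes\bigotimes_{i=1}^3\langle1,a_i\rangle$.
Lemmas~\ref{lem-2-5} and~\ref{lem-2-6} therefore give
\begin{equation}\label{eq-rost}
r(G_{t_{a,e}})=(d)\cup(-a_4)\cup(e).
\end{equation}

\begin{lemma}\label{lem-2-7}
If $\pi_a\cong\pi_{a'}$ and $a_i=a'_i$ for $i\le m$, then $t_a\sim t_{a'}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-2-3}, it is enough to show that
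$t_af^{\lambda_i}\sim t_a$ when $i>m$ and $f$ is a nonzero value of
\begin{equation*}
q=\langle1,-d\rangle\otimes\bigotimes_{l\ne i}\langle1,a_l\rangle.
\end{equation*}

Suppose first that $i=4$. The derived group of $L_{t_a}$ is $\Spin(q')$,
where $q'\subseteq q$ has dimension $14-2m\ge10$. The kernel of
$\Spin(q')\to\SO(q')$ is generated by $(-1)^{\lambda_4}$. The form
$q'\perp-fq'$ is isotropic, because it is a subform of dimension greater
than $16$ of the $32$-dimensional hyperbolic form $q\perp-fq$. Hence $f$ is
a quotient of two nonzero values of $q'$, and so it is a spinor norm. By
\eqref{eq-two}, the cocycle that compares $t_af^{\lambda_4}$ with $t_a$ is
already trivial in $\Spin(q')$.

Suppose now that $m<i<4$. Consider $\Gamma/2\Gamma$ with the quadratic form
$(\chi,\chi)/2 \bmod 2$. The classes of the $\lambda_l$ are a basis of a
totally singular subspace. For $j\le m$, the product $(\lambda_l,\beta_j)$
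is $1$ if $l=j$ and $0$ otherwise. By Witt's theorem, some isometry of
$\Gamma/2\Gamma$ interchanges $\lambda_i$ and $\lambda_4$ while fixing the
other $\lambda_l$ and $\beta_1,\dots,\beta_m$.

This isometry is induced by an element $w$ of the Weyl group, cf.\
\cite[VI, \S4, Exercise~1]{Bo}. Roots that are congruent modulo $2\Gamma$
agree up to sign, so $w$ preserves the root system of $H_0$. Modulo squares,
$t_a\circ w$ is obtained from $t_a$ by interchanging $a_i$ and $a_4$. Also,
$(-1)^{w\lambda_4}=(-1)^{\lambda_i}$. The argument for $i=4$ now applies
with the vectors $w\eps_p$ in place of the $\eps_p$.
\end{proof}

Part (i) of the next lemma is a version of the formula in \cite{GS}. We
derive it in our coordinates.

\begin{lemma}\label{lem-2-8}
{\rm(i)} We have $u(G_{t_a})=(d)\cup(-a_1)\cup\dots\cup(-a_4)$. If this
class is zero, then $G_{t_a}$ is split.

{\rm(ii)} Assume that $a_i=a'_i$ for $i\le m$. Then $t_{a,e}\sim t_{a'}$ if
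and only if $\pi_a\cong\pi_{a'}$ and $e$ is a reduced norm of $(d,-a_4)$.
\end{lemma}

\begin{proof}
(i) Take $m=0$. If $\pi_a$ is hyperbolic, then $t_a\sim t_{(-1,1,1,1)}$ by
Lemma~\ref{lem-2-7}. For the latter element, $q_t$ is hyperbolic. So $G_t$
contains a split subgroup of type $D_8$, and it is split.

Interpret $G_{t_a}$ as $G_0$ when $d$ is a square. Then $u(G_{t_a})$ is a
cohomological invariant of the five square classes $d,-a_1,\dots,-a_4$,
defined on all extensions of $\Q$. By \cite[Part~I, Theorem~16.4]{GMS}, it
is a unique $H^*(\Q,\Z/2)$-linear combination of square-free products of
these classes. It vanishes whenever one of the five classes is trivial.
Hence it is either zero or the product of all five. It is not zero, since
$F=\R$, $d=-1$, $a=(1,1,1,1)$ gives the compact group.

(ii) Sufficiency follows from Lemmas~\ref{lem-2-5} and~\ref{lem-2-7}, since
$\alpha$ is a root of $H_0$. Conversely, let $t_{a,e}\sim t_{a'}$. By
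\eqref{eq-rost}, the element $e$ is a reduced norm. Thus
$t_a\sim t_{a,e}\sim t_{a'}$, and (i) gives $\pi_a\cong\pi_{a'}$.
\end{proof}

Let $Z^*(N,t)\subseteq Z(N,t)$ be the inverse image of $S\cap tT$.

\begin{proposition}\label{prop-2-9}
Assume that $r(G_t)=0$. Then $Z^*(L,t)$ and $Z^*(H_0,t)$ are rational over
$F$. Furthermore, $t\sim t_a$ for some $a\in(F^\times)^4$.
\end{proposition}

\begin{proof}
By \eqref{eq-basis}, \eqref{eq-norm} and Lemma~\ref{lem-2-4}, the variety
$Z^*(N,t)$ is a torsor over $\FC(N,t)$ under the torus
$U^3\times(\Res\Gm)^{5-m}$. In particular, it is geometrically irreducible.

\emph{Step 1: reduction to bases of $V$.}
Call a $Q$-basis $w_0,\dots,w_7$ of $V$ \emph{admissible} if the following
hold:
\begin{itemize}
\item $w_p=v_p$ for $p\le m$.
\item The basis is orthogonal for $h$, and $h(w_p,w_p)=\delta n_p$ with
nonzero scalars $n_p$ from the ground field.
\item The subspace $\sum Kw_p$, which is maximal $b$-isotropic by
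\eqref{eq-h}, lies in the same family as $\sum Kv_p$.
\end{itemize}
Let $\BC$ be the variety of admissible bases with
\begin{equation}\label{eq-B}
n_3=n_1n_2,\qquad n_5=n_1n_4,\qquad n_6=n_2n_4.
\end{equation}

The Borel subgroups of $L$ correspond to the complete $b$-isotropic flags in
$\sum_{p>m}Qv_p$ that end in a fixed family. We take for $B$ the stabilizer
of the flag defined by $v_{m+1},\dots,v_7$. An admissible basis likewise
defines a flag, and this flag is opposite to its image under $\jj$. By
orthogonalization with respect to $s$, the flag determines the lines
$Kw_p$.

Let $L$ act linearly on $V$ by the similitudes that fix $v_0$. They fix
$v_p$ for every $p\le m$. If $g\in Z(L,t)$ lies over $t'$, then
$g^{-1}\jj_tg$ is a scalar multiple of $\jj_{t'}$. So $s(gx,gy)$ is a scalar
multiple of $b(x,\jj_{t'}y)$, and taking $x=y=v_0$ shows that the factor is
$1$. Hence $(gv_p)$ is an admissible basis with
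\begin{equation*}
n_p=t'(\eps_p-\eps_0).
\end{equation*}
In particular, the admissible bases form a torsor over $\FC(L,t)$ under
$(\Res\Gm)^{7-m}$.

Choose such a $g$ above the generic point of $\FC(L,t)$. Over that point,
let $C$ be the product of the three conics $z_i\bar z_i\,t'(\mu_i)=1$. By
\eqref{eq-basis} and \eqref{eq-norm}, the generic fiber of $Z^*(L,t)$ is
$C\times(\Res\Gm)^{5-m}$. Rescaling the vectors $gv_p$, we see from
\eqref{eq-B} that the generic fiber of $\BC$ is $C\times(\Res\Gm)^{4-m}$.
Thus $Z^*(L,t)$ is birational to $\BC\times\A^2$.

\emph{Step 2: a subform property.}
Let $E/F$ be a purely transcendental extension, let $\psi$ be a Pfister form
over $E$, and let $c\in E^\times$. We claim that
\begin{equation}\label{eq-sub}
\langle\delta\rangle\otimes(\psi\perp\langle c\rangle)\subseteq h_E
\quad\Longrightarrow\quad
\langle\delta\rangle\otimes\psi\otimes\langle1,c\rangle\subseteq h_E.
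\end{equation}
Over a field splitting $Q$, the form $q_t$ is a Pfister form by
Lemma~\ref{lem-2-6}. There the implication is Lemma~\ref{lem-2-2}, with
$\rho=\langle1,-d\rangle\otimes\psi$.

Assume that $Q_E$ is a division algebra, and put
$h_1=\langle\delta\rangle\otimes\psi\otimes\langle1,c\rangle$. We have just
seen that $h_1\subseteq h$ over $E(Q)$. By Theorem~\ref{th-2-1}, the Witt
index of $h_E\perp-h_1$ is then at least the rank of $h_1$. Witt
cancellation gives $h_1\subseteq h_E$.

\emph{Step 3: $\BC$ is rational.}
Choose the vectors $w_{m+1},\dots,w_7$ one at a time. This presents $\BC$ as
a tower of smooth surjective morphisms with geometrically irreducible
fibers. We show that each generic fiber is rational. Let $E$ be the function
field of the variety of the vectors that precede $w_p$. Let $W$ be their
$h$-orthogonal complement over $E$. It has rank $8-p$ over $Q_E$, and $b|_W$
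is hyperbolic.

If $p\in\{1,2,4\}$, the conditions on $w_p\in W$ are $b(w_p,w_p)=0$ and
$s(w_p,w_p)\ne0$. They define a dense open subset of the Weil restriction of
a split irreducible quadric cone, which is rational. If $p=7$, then $w_p$ is
any nonzero vector of a specified isotropic line, so the fiber is $\Res\Gm$.

If $p\in\{3,5,6\}$, the fiber is
\begin{equation*}
\Sigma=\{w\in W\mid h(w,w)=\delta n_p\},
\end{equation*}
with $n_p$ prescribed by \eqref{eq-B}. Since $W$ has rank at least $2$, this
variety is geometrically homogeneous under a special orthogonal group, and
hence irreducible. For $p=3$, apply \eqref{eq-sub} with
$\psi=\langle1,n_1\rangle$ and $c=n_2$. For $p=5,6$, apply it with
$\psi=\langle1,n_1\rangle\otimes\langle1,n_2\rangle$ and $c=n_4$. In each
case, Witt cancellation shows that $\Sigma$ has an $E$-point $w^\circ$.

On the open subset of $\Sigma$ where $h(w-w^\circ,w^\circ)$ is invertible,
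put
\begin{equation*}
y=h(w-w^\circ,w^\circ)^{-1}\quad\textrm{and}\quad x=y(w-w^\circ).
\end{equation*}
This subset is thereby identified with the variety of pairs
$(x,y)\in W\times Q_E^\times$ such that
\begin{equation*}
h(x,w^\circ)=1\quad\textrm{and}\quad y-\bar y=h(x,x).
\end{equation*}
The first equation defines an affine subspace of $W$. The second determines
$y$ up to addition of a scalar. So $\Sigma$ is rational. It follows that
$\BC$ and $Z^*(L,t)$ are rational.

\emph{Step 4: passage from $L$ to $H_0$.}
The variety $X=\Res(H_0/P)$ is rational, and $g\mapsto gP$ is a dominant map
$Z^*(H_0,t)\to X$. Put $E=F(X)$. The generic fiber of $\Res(H_0/B)\to X$ is
rational, so it has an $E$-point in $\FC(H_0,t)$. By Lemma~\ref{lem-2-4},
this point lifts to some $g_1\in Z(H_0,t)(E)$, lying over an element
$t_1\in tT(E)$.

If $g\in P$ and $g^{-1}\sigma_{t_1}g=\sigma_{t'}$, then $g$ also normalizes
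the opposite parabolic subgroup $\sigma_{t_1}(P)=\sigma_{t'}(P)$. Hence
$g\in L$. The generic fiber of $Z^*(H_0,t)\to X$ is therefore
$g_1Z^*(L,t_1)$. It is rational over $E$, because $r(G_{t_1})=0$. Thus
$Z^*(H_0,t)$ is rational.

In particular, $Z^*(H_0,t)$ has an $F$-point, so $t\sim t_{a,e}$ for some $a$
and $e$. By \eqref{eq-rost} and Lemma~\ref{lem-2-5}, we get $t\sim t_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-1}]
Take $m=0$. Let $G$ have trivial Rost invariant and split over a quadratic
extension $k(\sqrt d)$. By Lemma~\ref{lem-2-4} and
Proposition~\ref{prop-2-9}, we have $G\cong G_{t_a}$ for some $a$. By
Lemma~\ref{lem-2-8}, the class $u(G)$ is a symbol, and $G$ is split if
$u(G)=0$. The same lemma and \eqref{eq-rost} show that every symbol occurs.

Now let $G$ and $G'$ be two groups as in the theorem, with
$u(G)=u(G')\ne0$. Let $K$ be a quadratic extension that splits $G$. Then
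$u(G'_K)=0$, so $G'_K$ is split by the first paragraph, applied over $K$.
Hence $G\cong G_{t_a}$ and $G'\cong G_{t_{a'}}$ for the same $K$.
Lemma~\ref{lem-2-8} gives $\pi_a\cong\pi_{a'}$, and Lemma~\ref{lem-2-7}
gives $G\cong G'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1-2}]
After an extension of degree at most $2$, we may assume that $u(G)=0$. Let
$k=k_0\subset\dots\subset k_n$ be a tower of quadratic extensions that splits
$G$. If $G$ is split over $k_{i+1}$, then it is split over $k_i$ by
Theorem~\ref{th-1-1}. Hence $G$ is split.
\end{proof}

The next lemma reduces the three cases of Theorem~\ref{th-1-3} to one.

\begin{lemma}\label{lem-2-10}
Every group $H$ in Theorem~\ref{th-1-3} is isomorphic to $H_t$ for some
$t\in T_0(k)$ with $r(G_t)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-2-4}, we have $H\cong H_t$ for some $t$. This settles case
(a). In the other cases we may multiply $t$ by elements $e^{\beta_i}$ with
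$i\le m$ without changing $H_t$. Note that $r(G_t)$ is killed by $2$, since
$G_t$ splits over $K$.

(b) The Lie algebra of $G_t$ contains a $k$-form of the tensor product of
the $56$-dimensional representation of $H_t$ and the $2$-dimensional
representation of $\SL_1(Q_{\beta_1})$. So the Tits algebra of $H$ is Brauer
equivalent to $Q_{\beta_1}$. Both subgroups split over $k(Q_{\beta_1})$, and
hence so does $G_t$. By Arason's description of the kernel of
$H^3(k,\Z/2)\to H^3(k(Q_{\beta_1}),\Z/2)$ in \cite{Ar}, we have
$r(G_t)=[Q_{\beta_1}]\cup(e)$ for some $e$. By Lemma~\ref{lem-2-5}, it
suffices to replace $t$ by $te^{\beta_1}$.

(c) Write the quasi-split group as $H_q=H_{t_0}$. After multiplying $t_0$ by
a suitable $e^{\beta_2}$, we have $t_0(\beta_1)=-1$. Then $G_{t_0}$ contains
$H_q$ and a split $\SL_2$ that commutes with it. So $G_{t_0}$ has $k$-rank at
least $5$, and it is split by the tables in \cite{Ti}.

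The center of $H_0$ has order $3$, so $T(k)$ maps onto the $k$-points of the
adjoint torus modulo squares. We may therefore choose $t\in t_0T(k)$. The
cocycle $\sigma_t\sigma_{t_0}^{-1}$ then takes values in $H_q$, and hence
$r(G_t)=r(H)$. This symbol vanishes over $K$, so it equals
$(d)\cup(x)\cup(y)$ for some $x,y\in k^\times$.

Multiply $t$ by a suitable $e^{\beta_1}$ to get $t(\beta_2)=-x$. This does
not change $r(G_t)$, because $Q_{\beta_1}$ is split. Now
$r(G_{ty^{\beta_2}})=0$ by Lemma~\ref{lem-2-5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-3}]
By Lemma~\ref{lem-2-10} and Proposition~\ref{prop-2-9}, we may assume that
$H=H_{t_{a'}}$ with $a'\in(k^\times)^4$. The variety $Z=Z^*(H_0,t_{a'})$ is
rational. It is an $H$-torsor over
\begin{equation*}
S'=S\cap t_{a'}T=\{t_{a,e}\mid a_i=a'_i\textrm{ for }i\le m\}.
\end{equation*}

We construct a second torsor over $S'$. Let $\eta_a$ be the hermitian form
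$\bigotimes_{i=1}^4\langle1,a_i\rangle$ over $K$, whose trace form is
$\pi_a$. By Jacobson's theorem, isometries and subforms of hermitian forms
are detected by their trace forms. Let $Y$ be the variety of triples
$(a,\phi,x)$ in which
\begin{itemize}
\item $a\in\Gm^4$ and $a_i=a'_i$ for $i\le m$,
\item $\phi\colon\eta_a\to\eta_{a'}$ is an isometry,
\item $x$ is an invertible element of the quaternion algebra $(d,-a_4)$.
\end{itemize}
Map $Y$ to $S'$ by $(a,\phi,x)\mapsto t_{a,\Nrd x}$. The fibers are torsors
under the product of a unitary group and the norm one group of a quaternion
algebra. Both groups are connected and rational.

The variety $Y$ is rational. The component $x$ runs through an open subset
of $\A^4$. To give $(a,\phi)$ is to give an orthogonal basis
$y_0,\dots,y_{15}$ of $\eta_{a'}$ whose vectors have the values
\begin{equation*}
1,\ a_1,\ a_2,\ a_1a_2,\ a_3,\ a_1a_3,\ \dots,\ a_1a_2a_3a_4.
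\end{equation*}
Choose these vectors in order, each in the orthogonal complement of the
preceding ones. For $i>m$, the vector $y_{2^{i-1}}$ is an arbitrary
anisotropic vector, and it determines $a_i$. Every other vector runs through
a smooth affine quadric of positive dimension. Once $a_1,\dots,a_i$ are
determined, Lemma~\ref{lem-2-2} gives
$\bigotimes_{l\le i}\langle1,a_l\rangle\subseteq\eta_{a'}$; for $i\le m$
this is obvious. By Witt cancellation, each of the quadrics has a point over
the function field of the preceding choices, and so it is rational.

Let $F$ be $k(Y)$ or $k(Z)$. By Lemma~\ref{lem-2-8}(ii), a point of $S'(F)$
lifts to $Z(F)$ if and only if it lifts to $Y(F)$. Consider the irreducible
variety $Y\times_{S'}Z$. Its generic fiber over $Y$ is a trivial $H$-torsor,
so it is birational to $H\times Y$. Its generic fiber over $Z$ is a trivial
torsor under a rational group, so it is rational. Thus both $H\times Y$ and
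$Y$ are rational, and $H$ is stably rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1-5}]
Let the five generators of $A$ act on $W_0=\A^5$ by changing the signs of
the respective coordinates. Then $F=k(W_0)^A=k(d,a_1,\dots,a_4)$, where $d$
and the $a_i$ are the squares of the coordinates. By \eqref{eq-two}, the
twist of $G_0$ by the $A$-torsor $k(W_0)/F$ is $G_{t_a}$. By
\eqref{eq-rost} and Theorem~\ref{th-1-3}, the variety $G_{t_a}\times\A^n$ is
rational over $F$ for some $n$. Extending scalars to $k(W_0)$ gives an
$A$-equivariant birational map from $G_0\times W_0\times\A^n$ to
$W_0\times\A^{248+n}$.
\end{proof}

\end{document}
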